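\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}

\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\mf}{\mathsf{m}}
\newcommand{\pr}{\partial}
\newcommand{\veps}{\varepsilon}
\newcommand{\ADM}{\mathrm{ADM}}
\newcommand{\Qm}{Q_{\max}}
\newcommand{\II}{\mathrm{II}}
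\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Extensions up to the maximal charge]{Asymptotically flat extensions\\ up to the maximal charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which minimal charged Bartnik data admit an asymptotically flat extension, and we prove that for all such data the charged Bartnik mass equals the charged Hawking mass. The possible charges form an interval that is computed from one elliptic equation on the boundary. For every non-round metric, this interval is strictly larger than the range treated by Alaee, Cabrera Pacheco, and Cederbaum~\cite{ACC}. The normal component of the electric field can be prescribed, the horizon may be degenerate, and the extensions can be chosen to be electro-vacuum.
\end{abstract}

\maketitle

\section{Introduction and results}

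Bartnik's quasi-local mass~\cite{Bartnik89}, in its boundary version, assigns to a sphere $\Sigma$ with metric $g$ and mean curvature $H$ the infimum of the ADM masses of its admissible asymptotically flat extensions. Horizons are one of the few cases in which its value is known. An outer-minimizing minimal boundary of a manifold of non-negative scalar curvature is stable, and therefore satisfies
\begin{equation*}
\lambda_1(g) := \lambda_1(-\Delta_g+K(g))\geq 0,
\end{equation*}
where $K(g)$ is the Gaussian curvature. Mantoulidis and Schoen~\cite{MS} showed that if $\lambda_1(g)>0$, then there are extensions whose mass is arbitrarily close to the lower bound $\sqrt{|\Sigma|_g/16\pi}$ in the Riemannian Penrose inequality. Chau and Martens~\cite{ChM} did the same for $\lambda_1(g)=0$; see also Li and Mantoulidis~\cite{LM}. Without charge, the problem for minimal data is thus completely solved.

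Alaee, Cabrera Pacheco, and Cederbaum~\cite{ACC} posed the corresponding problem for the Einstein--Maxwell equations. An extension $(M,\gamma)$ now carries a divergence-free electric field $E$ of prescribed charge $Q_o$, subject to $R(\gamma)\geq 2|E|^2_\gamma$. The infimum of the masses is the \emph{charged Bartnik mass} $\m_B^{CH}$. For minimal data $(\Sigma,g_o,H_o\equiv 0,Q_o)$ with area $4\pi r_o^2$, the charged Penrose inequality gives
\begin{equation}\label{eq-lower}
\m_B^{CH}(\Sigma,g_o,0,Q_o)\geq \frac{r_o}{2}+\frac{Q_o^2}{2r_o}.
\end{equation}
The main theorem of~\cite{ACC} states that equality holds if $\lambda_1(g_o)>0$, $|Q_o|<r_o$, and
\begin{equation}\label{eq-old}
Q_o^2<\kappa\, r_o^4 .
\end{equation}
Here $\kappa\leq\lambda_1(g_o)$ is the minimum of $\lambda_1$ along a particular path of metrics from $g_o$ to a round metric. Cabrera Pacheco, Cederbaum, Gehring, and Pe\~nuela Diaz~\cite{CCGP} generalized the construction to higher dimensions and to negative cosmological constants. In the present setting their hypothesis is again of the form~\eqref{eq-old}, with $\kappa\le\lambda_1(g_o)$.

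We show that equality holds in~\eqref{eq-lower} whenever there is any admissible extension at all, and we determine when this is the case. If $\lambda_1(g)>0$, the equation
\begin{equation}\label{eq-psi}
-\Delta_g\psi+K(g)\psi=\psi^{-3}
\end{equation}
has a unique positive solution, and we define the \emph{maximal charge} of $g$ by
\begin{equation}\label{eq-Qmax}
\Qm(g):=\frac1{4\pi}\int_\Sigma \psi^{-2}\,dA_g .
\end{equation}
If $\lambda_1(g)=0$, we put $\Qm(g):=0$. The following is proved as Corollary~\ref{coro-main}.

\begin{thm*}
Minimal charged Bartnik data $(\Sigma\cong\bS^2,g_o,H_o\equiv0,Q_o)$ with area $4\pi r_o^2$ have an admissible extension if and only if
\begin{equation}\label{eq-sharp}
\lambda_1(g_o)\geq0,\qquad |Q_o|\leq \Qm(g_o),\qquad |Q_o|<r_o .
\end{equation}
In this case
\begin{equation*}
\m_B^{CH}(\Sigma,g_o,H_o\equiv 0,Q_o)=\frac{r_o}{2}+\frac{Q_o^2}{2r_o},
\end{equation*}
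and the infimum does not change if only electro-vacuum extensions are allowed.
\end{thm*}

The last condition in~\eqref{eq-sharp} only serves to exclude the round sphere with extremal charge. Indeed, every non-round metric with $\lambda_1(g_o)>0$ satisfies
\begin{equation*}
r_o^2\sqrt{\lambda_1(g_o)}<\Qm(g_o)<r_o .
\end{equation*}
So~\eqref{eq-old} is never sharp for such a metric, whichever path is used, and yet it cannot simply be deleted from the theorem of~\cite{ACC}. The ratio of $\Qm(g_o)$ to $r_o^2\sqrt{\lambda_1(g_o)}$ can be arbitrarily large (Remark~\ref{rem-cigar}).

The theorem follows from a finer one, Theorem~\ref{thm-main}, in which the normal component $q_o$ of the electric field on the boundary is prescribed. Apart from the extremal round sphere, the only obstruction is then the stability condition
\begin{equation*}
\lambda_1\big(-\Delta_{g_o}+K(g_o)-q_o^2\big)\geq 0 .
\end{equation*}
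The main step is to deform $(g_o,q_o)$ to a round metric with constant $q$, keeping this condition while \emph{both the area and the charge stay fixed}. The conformal path of~\cite{MS} must be rescaled to keep the area fixed, and this is the source of the constant $\kappa$ in~\eqref{eq-old}. We find a path by a variational argument instead. We embed the stable pairs, up to scaling, in a compact convex set and consider the ratio of charge to area radius. We show that it attains its maximum on each component of each positive superlevel set, and that every such maximum is round. The superlevel sets are therefore connected.

\begin{remark*}
Whether the extensions can be taken to be electro-vacuum was left open in~\cite[Section~1]{ACC}. We use Bartnik's parabolic method~\cite{Bartnik93}. Smith~\cite{Smith} applied it to uncharged horizons of positive Gaussian curvature, and Chen and McCormick~\cite{CMc} used it with an electric field to prove quasi-local Penrose inequalities. We construct two families of extensions. Those in the first are exactly Reissner--Nordstr\"om outside a compact set, and those in the second are electro-vacuum everywhere. We do not claim both properties for the same extension.
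\end{remark*}

Section~\ref{sec-prelim} contains the definitions and the necessary conditions. The deformation to round data is carried out in Section~\ref{sec-paths}. In Section~\ref{sec-collars} we turn it into a collar and attach a Reissner--Nordstr\"om end, and in Section~\ref{sec-vacuum} we construct the electro-vacuum extensions. The main results are assembled in Section~\ref{sec-main}.

\section{Charged initial data sets and their horizons}\label{sec-prelim}

We consider triples $(M,\gamma,E)$, where $(M,\gamma)$ is a smooth, connected, complete Riemannian $3$-manifold with compact boundary and $E$ is a smooth vector field, such that
\begin{equation}\label{eq-DEC}
R(\gamma)\geq 2|E|_\gamma^2,\qquad \dv_\gamma E=0 .
\end{equation}
The triple is \emph{electro-vacuum} if $R(\gamma)=2|E|^2_\gamma$. It is \emph{asymptotically flat} if $R(\gamma)$ is integrable and the complement of a compact set is diffeomorphic to the exterior of a ball in $\R^3$, with $\gamma_{ij}-\delta_{ij}=O_2(|x|^{-1})$ and $E=O_1(|x|^{-2})$. The \emph{charge} is $\frac1{4\pi}\int_S\gamma(E,\nu)\,dA$, where $S$ is any surface homologous to $\pr M$ and $\nu$ is its unit normal pointing towards infinity. The boundary is \emph{outer-minimizing} if no surface enclosing it has smaller area.

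Throughout, $g_*$ is a round metric of curvature $1$. The Reissner--Nordstr\"om data of mass $m$ and charge $Q$ are
\begin{equation}\label{eq-RN}
\gamma=n^2dr^2+r^2g_*,\qquad E=\frac{Q}{nr^2}\,\pr_r,\qquad n^{-2}=1-\frac{2m}{r}+\frac{Q^2}{r^2}.
\end{equation}

\subsection{Charged Bartnik mass}
Following~\cite{ACC}, \emph{minimal charged Bartnik data} are tuples $(\Sigma\cong\bS^2,g,H\equiv0,Q)$, with $g$ a smooth metric and $Q\in\R$. An \emph{admissible extension} is an asymptotically flat triple of charge $Q$ satisfying~\eqref{eq-DEC}, whose boundary is minimal, outer-minimizing, and isometric to $(\Sigma,g)$. The charged Bartnik mass $\m_B^{CH}(\Sigma,g,0,Q)$ is the infimum of the ADM masses of the admissible extensions.

The lower bound~\eqref{eq-lower} comes from the charged Penrose inequality~\cite{Jang,HI,DK,KWY}, which we use in the form stated in~\cite[Theorem~2.1]{ACC}.

\begin{thm}\label{thm-Penrose}
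An admissible extension with charge $Q$ and boundary area $4\pi r_o^2$ satisfies
\begin{equation*}
m_{\ADM}(M,\gamma)\geq \frac{r_o}2+\frac{Q^2}{2r_o}.
\end{equation*}
\end{thm}

The right-hand side is the charged Hawking mass of the boundary.

\subsection{Stable pairs and the maximal charge}

\begin{definition}
A \emph{pair} $(g,q)$ consists of a smooth metric and a smooth function on $\Sigma\cong\bS^2$. Its \emph{charge} is $\frac1{4\pi}\int_\Sigma q\,dA_g$. We write $\lambda(g,q)$ for the first eigenvalue of
\begin{equation*}
L_{g,q}:=-\Delta_g+K(g)-q^2 .
\end{equation*}
The pair is \emph{stable} if $\lambda(g,q)\geq0$, and \emph{strictly stable} if $\lambda(g,q)>0$.
\end{definition}

The next proposition collects the obstructions. The inequality $|Q|\leq r_o$ is due to Gibbons~\cite{Gibbons}, and local splitting in the case of equality is proved by Mendes~\cite{Mendes}. We include the argument in the one-sided form that we need.

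\begin{prop}\label{prop-necessary}
Let $(M,\gamma,E)$ be an admissible extension of $(\Sigma,g,0,Q)$, let $|\Sigma|_g=4\pi r_o^2$, and put $q:=\gamma(E,\nu)|_{\pr M}$. Then $(g,q)$ is stable and $|Q|<r_o$.
\end{prop}

\begin{proof}
By the Gauss equation, the Jacobi operator of $\pr M$ is
\begin{equation*}
J=-\Delta_g+K(g)-\tfrac12\big(R(\gamma)+|\II|^2\big),
\end{equation*}
where $\II$ is the second fundamental form. Its first eigenfunction is positive and so defines an outward variation. Hence $J\geq0$. Since $R(\gamma)\geq2q^2$, the pair is stable. Moreover,
\begin{equation*}
0\leq\int_\Sigma J1\,dA_g\leq 4\pi-\int_\Sigma q^2\,dA_g\leq 4\pi\Big(1-\frac{Q^2}{r_o^2}\Big).
\end{equation*}

Suppose that $|Q|=r_o$. Then the constants minimize the quadratic form of $J$, so $J=-\Delta_g$. The implicit function theorem gives a foliation of a neighborhood of $\pr M=\Sigma_0$ by spheres $\Sigma_t$, $t\geq 0$, with constant mean curvature $H(t)$ and lapse $N>0$. We have
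\begin{equation*}
H'=-\Delta N+\big(K-\tfrac12(R(\gamma)+|\II|^2+H^2)\big)N .
\end{equation*}
Divide by $N$ and integrate. Since $\int_{\Sigma_t}|E|^2\geq 16\pi^2Q^2/|\Sigma_t|=4\pi|\Sigma_0|/|\Sigma_t|$, we get
\begin{equation}\label{eq-CMC}
H'\int_{\Sigma_t}\frac1N+\int_{\Sigma_t}\Big(|\nabla\log N|^2+\frac12|\II|^2\Big)\leq \frac{4\pi\, y(t)}{|\Sigma_t|},\qquad y(t):=|\Sigma_t|-|\Sigma_0|\geq0 .
\end{equation}
Thus $H'\leq Cy$ and $y'=H\int_{\Sigma_t}N\leq C\int_0^ty$. Gronwall's inequality gives $y\equiv0$, so $H\equiv0$. By~\eqref{eq-CMC}, the leaves are totally geodesic and $N$ is constant on each of them. The metric is therefore a product near $\pr M$.

Let $T\in(0,\infty]$ be maximal such that the normal exponential map embeds the product $[0,T)\times\Sigma$ isometrically. If $T=\infty$, then $M$ is a half-cylinder, which is not asymptotically flat. If $T<\infty$, the map extends to a local isometry on $[0,T]\times\Sigma$. If this extension is injective, the preceding argument applies to the last leaf and contradicts the maximality of $T$. If it is not, two sheets of the last leaf touch from opposite sides. Being totally geodesic, they coincide everywhere. The image is then open and closed, so $M$ is compact, which is again a contradiction.
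\end{proof}

\begin{lemma}\label{lemma-Qmax}
Let $g$ be a metric on $\Sigma$ of area $4\pi r_o^2$. There is a stable pair $(g,q)$ of charge $Q$ if and only if $\lambda_1(g)\geq0$ and $|Q|\leq\Qm(g)$. If $\lambda_1(g)>0$, then
\begin{equation*}
r_o^2\sqrt{\lambda_1(g)}\leq\Qm(g)\leq r_o ,
\end{equation*}
and both inequalities are strict unless $g$ is round.
\end{lemma}

\begin{proof}
We have $\lambda(g,q)\leq\lambda_1(g)$, with equality only if $q\equiv0$. This settles the case $\lambda_1(g)\leq0$, so assume $\lambda_1(g)>0$. Small and large multiples of the first eigenfunction are sub- and supersolutions of~\eqref{eq-psi}. Hence a smooth positive solution $\psi$ exists. It is unique, as one sees at a maximum point of the quotient of two solutions.

Since $L_{g,\psi^{-2}}\psi=0$ and $\psi>0$, we have $\lambda(g,\psi^{-2})=0$. The pairs $(g,c\psi^{-2})$ with $|c|\leq1$ are therefore stable, and they realize all charges $|Q|\leq\Qm(g)$. Conversely, if $(g,q)$ is stable, then $\int q^2\psi^2\leq\int\psi L_{g,0}\psi=\int\psi^{-2}$, and so
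\begin{equation*}
\Big(\int q\Big)^2\leq\int q^2\psi^2\int\psi^{-2}\leq\Big(\int\psi^{-2}\Big)^2 .
\end{equation*}
Finally, dividing~\eqref{eq-psi} by $\psi$ and integrating gives $\int\psi^{-4}=4\pi-\int|\nabla\log\psi|^2$. Hence
\begin{equation*}
\lambda_1(g)|\Sigma|_g^2\leq\lambda_1(g)\int\psi^2\int\psi^{-2}\leq\Big(\int\psi^{-2}\Big)^2\leq|\Sigma|_g\int\psi^{-4}\leq4\pi|\Sigma|_g .
\end{equation*}
The first and last inequalities are strict unless $\psi$, and with it $K(g)$, is constant.
\end{proof}

\begin{remark}\label{rem-cigar}
Let $g_\ell$ be obtained by closing the flat cylinder $[-\ell,\ell]\times\bS^1$ with two fixed smooth convex caps. Then $r_o^2=\ell+O(1)$ and $\lambda_1(g_\ell)\leq\pi^2/4\ell^2$, so the charges allowed by~\eqref{eq-old} stay bounded as $\ell\to\infty$. Let $\rho$ be the distance to the caps. On a cap, $\int|\nabla\varphi|^2+K\varphi^2$ controls the $H^1$-norm of $\varphi$ and hence its boundary values. Hardy's inequality
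\begin{equation*}
\int_0^\ell\frac{\varphi^2}{(1+\rho)^{2}}\,d\rho\leq2\varphi(0)^2+4\int_0^\ell(\pr_\rho\varphi)^2\,d\rho
\end{equation*}
then shows that $(g_\ell,q)$ is stable whenever $|q|\leq c/(1+\rho)$, with $c>0$ independent of $\ell$. Thus $\Qm(g_\ell)\geq c\log\ell$.
\end{remark}

\section{Paths of stable pairs with fixed area and charge}\label{sec-paths}

The goal of this section is Proposition~\ref{prop-path}, which provides the path along which the collar is built. We begin with a rigidity statement that will be used twice.

\begin{lemma}\label{lemma-rigidity}
Let $g$ be a metric on $\bS^2$ and let $\phi>0$ be a smooth function such that
\begin{equation*}
-\Delta_g\phi+K(g)\phi=c_1\phi^{-3},\qquad \tfrac12\Delta_g(\phi^2)=c_1\phi^{-2}-c_2
\end{equation*}
for some constants $c_1,c_2$. Then $\phi$ is constant and $K(g)=c_1\phi^{-4}$.
\end{lemma}

\begin{proof}
The trace-free tensor $S:=\phi\,\big(\nabla^2\phi-\frac12(\Delta\phi) g\big)$ satisfies
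\begin{equation*}
\dv S=\tfrac12\,d\big(|\nabla\phi|^2+\phi\Delta\phi\big)+(K\phi-\Delta\phi)\,d\phi=\tfrac12\,d(c_1\phi^{-2})+c_1\phi^{-3}d\phi=0 .
\end{equation*}
It is thus the real part of a holomorphic quadratic differential, and vanishes because the surface is a sphere. So $\nabla\phi$ is a conformal vector field, and
\begin{equation*}
d\big(\phi|\nabla\phi|^2\big)=\big(|\nabla\phi|^2+\phi\Delta\phi\big)d\phi=(c_1\phi^{-2}-c_2)\,d\phi .
\end{equation*}
Hence $\phi|\nabla\phi|^2+c_1\phi^{-1}+c_2\phi$ is constant. Suppose that $\phi_-:=\min\phi<\max\phi=:\phi_+$. Evaluating the constant at a minimum and a maximum point gives $c_1=c_2\phi_-\phi_+$. By the second equation, the values of $\Delta\phi$ at these two points are
\begin{equation}\label{eq-two-values}
\frac{c_2(\phi_+-\phi_-)}{\phi_-^2}\qquad\text{and}\qquad-\frac{c_2(\phi_+-\phi_-)}{\phi_+^2}.
\end{equation}
Choose a complex coordinate $\zeta$ in which the two points are $0$ and $\infty$. Then $\nabla\phi$ corresponds to the holomorphic field $\alpha\zeta\pr_\zeta$ for some $\alpha\neq0$, whose linearizations at its zeros are $\alpha$ and $-\alpha$. The linearization of $\nabla\phi$ at a zero is multiplication by $\frac12\Delta\phi$. So the numbers in~\eqref{eq-two-values} are non-zero and opposite, which contradicts $\phi_-<\phi_+$.
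\end{proof}

\subsection{A compact convex set of generalized pairs}
In this subsection and the next, $\bS^2\subset\R^3$ is the unit sphere, $\nabla$ and $\Delta$ refer to its metric $g_*$, and $\omega:=dA_{g_*}/4\pi$. Integrals are taken with respect to $\omega$ unless indicated otherwise.

For $g=e^{2w}g_*$, $q=\sigma e^{-w}$ and any smooth function $v$, we have
\begin{equation}\label{eq-dictionary}
e^{2w-v}L_{g,q}(e^v)=1-\Delta(w+v)-|\nabla v|^2-\sigma^2 .
\end{equation}
The pair $(g,q)$ is strictly stable if and only if this is positive for some $v$. Note that the measure $(1-\Delta(w+v))\,\omega$ has total mass $1$. This leads us to the set $\X$ of all triples $\xi=(v,\sigma,\mu)$, where $v\in H^1(\bS^2)$ has mean zero, $\sigma\in L^2(\bS^2)$, and $\mu$ is a Borel probability measure with
\begin{equation}\label{eq-constraint}
\mu\geq\big(|\nabla v|^2+\sigma^2\big)\,\omega .
\end{equation}
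We give $\X$ the product of the weak topologies of $H^1$ and $L^2$ and the weak-$*$ topology of measures. For continuous $\chi\geq0$, the integral $\int\chi(|\nabla v|^2+\sigma^2)$ is convex and weakly lower semicontinuous. Hence $\X$ is convex, compact and metrizable, and its convex open subsets form a basis of its topology.

To $\xi\in\X$ we associate the functions
\begin{equation*}
z(x):=-2\int\log|x-y|\,d\mu(y),\qquad w:=z-v .
\end{equation*}
Then $(1-\Delta z)\,\omega=\mu$ in the sense of distributions, and $z\geq-2\log2$. Let $\X_0\subset\X$ be the open subset on which all atoms of $\mu$ have mass less than $\frac12$. On $\X_0$ we define
\begin{equation*}
F(\xi):=\frac{\int\sigma e^w}{\big(\int e^{2w}\big)^{1/2}} .
\end{equation*}
The integrals are finite by Lemma~\ref{lemma-continuity} below. We have $|F|\leq1$, and the quotient does not change if a constant is added to $w$.

We call $\xi$ \emph{smooth} if $v$ and $\sigma$ are smooth and $\mu$ has a smooth density. In that case $F(\xi)$ is the charge of the pair $(e^{2w}g_*,\sigma e^{-w})$ divided by its area radius. We call $\xi$ \emph{strict} if it is smooth and the inequality between the densities in~\eqref{eq-constraint} is strict everywhere. By~\eqref{eq-dictionary}, strict points give strictly stable pairs, and every strictly stable pair arises in this way up to scaling and diffeomorphism.

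The strict points form a convex set. They are also dense in $\X$. To see this, average the rotations of a given point against a smooth approximate identity on $SO(3)$, which preserves~\eqref{eq-constraint} by convexity, and then move slightly towards $(0,0,\omega)$.

A M\"obius transformation $T$, with $T^*g_*=e^{2w_T}g_*$, acts on smooth points by
\begin{equation*}
T^*\xi:=\Big(v\circ T-\int v\circ T,\ \ e^{w_T}\,\sigma\circ T,\ \ (T^{-1})_*\mu\Big).
\end{equation*}
Up to scaling, this replaces the associated pair by its pull-back. In particular $F(T^*\xi)=F(\xi)$. The orbits are connected, because the M\"obius group is.

The next lemma rests on the estimate of Brezis and Merle~\cite{BM}.

\begin{lemma}\label{lemma-continuity}
Let $\xi_j\to\xi$ in $\X$. Then $\liminf\int e^{2w_j}\geq\int e^{2w}$. If $D\subset\bS^2$ is compact and $\mu(\{y\})<\frac12$ for all $y\in D$, then for some $p>2$ the functions $e^{w_j}$, $j$ large, are bounded in $L^p(D)$, and $e^{w_j}\to e^w$ in $L^2(D)$. In particular, $F$ is continuous on $\X_0$.
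\end{lemma}

\begin{proof}
The $z_j$ are bounded in $W^{1,1}$ and converge to $z$ as distributions. By Rellich's theorem, $w_j\to w$ in $L^1$, and Fatou's lemma gives the first claim.

Given $y\in D$, choose a closed ball $B$ centered at $y$ and a number $\beta$ with $\mu(B)<\beta<\frac12$. Then $\mu_j(B)<\beta$ for large $j$. For $x$ in the concentric ball $B'$ of half the radius,
\begin{equation*}
z_j(x)\leq C+2\int_B\log\frac2{|x-y'|}\,d\mu_j(y') .
\end{equation*}
If $\mu_j(B)=0$, this bounds $z_j$ on $B'$. Otherwise Jensen's inequality gives
\begin{equation}\label{eq-Jensen}
e^{pz_j(x)}\leq\frac{C}{\mu_j(B)}\int_B\Big(\frac2{|x-y'|}\Big)^{2p\beta}d\mu_j(y') .
\end{equation}
So $e^{z_j}$ is bounded in $L^p(B')$ for every $p<1/\beta$, and $1/\beta>2$. Since $\int|\nabla v_j|^2\leq1$, the Moser--Trudinger inequality~\cite{Moser} bounds $e^{|v_j|}$ in every $L^p$ with $p<\infty$. H\"older's inequality and a finite covering of $D$ give the asserted bound. Convergence in $L^2(D)$ follows from Vitali's theorem. The continuity of $F$ follows by taking $D=\bS^2$, since $\sigma_j\to\sigma$ weakly in $L^2$.
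\end{proof}

Taking $B=\bS^2$ and $\beta=1$ in~\eqref{eq-Jensen}, we also find that
\begin{equation}\label{eq-exp}
e^{|w|/2}\in L^1\qquad\text{for every }\xi\in\X .
\end{equation}

\begin{lemma}\label{lemma-cusp}
If $\xi\in\X\setminus\X_0$, then $\int e^{2w}=\infty$.
\end{lemma}

\begin{proof}
Let $\mu(\{y\})\geq\frac12$. Write $g_*=\sech^2(s)\,(ds^2+d\vartheta^2)$, with $y$ at $s=+\infty$. Let $Z(s)$ and $V(s)$ be the averages over $\vartheta$ of $z+\log\sech s$ and of $v$. Let $D_s$ be the cap around $y$ bounded by the circle with coordinate $s$. The equation $(1-\Delta z)\,\omega=\mu$ shows that $Z$ is Lipschitz with $Z'(s)=2\mu(D_s)-1$ almost everywhere. By~\eqref{eq-constraint},
\begin{equation*}
Z'(s)\geq2\int_{D_s}|\nabla v|^2\,d\omega\geq\int_s^\infty V'(s')^2\,ds' .
\end{equation*}
Integrating, we get $Z(S)-Z(0)\geq\int_0^SsV'(s)^2\,ds$. For $S\geq1$ it follows that
\begin{equation*}
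Z(S)-V(S)\geq-C+\int_1^S\big(sV'^2-|V'|\big)\,ds\geq-C-\frac14\log S .
\end{equation*}
By Jensen's inequality on the circles,
\begin{equation*}
\int e^{2w}\,d\omega\geq\frac12\int_1^\infty e^{2(Z-V)}\,ds\geq c\int_1^\infty s^{-1/2}\,ds=\infty .\qedhere
\end{equation*}
\end{proof}

\begin{lemma}[Compactness]\label{lemma-compact}
Let $\xi_j$ be smooth points with $F(\xi_j)\geq c>0$. Then there are M\"obius transformations $T_j$ such that a subsequence of $T_j^*\xi_j$ converges to a point of $\X_0$.
\end{lemma}

\begin{proof}
By Hersch's lemma~\cite{Hersch}, a probability measure on $\bS^2$ without atoms can be moved by a M\"obius transformation so that its center of mass is $0\in\R^3$. We may therefore assume that $\int x\,d\mu_j(x)=0$ and that $\xi_j\to\xi\in\X$. Suppose that $\mu(\{y\})\geq\frac12$ for some $y$. Since $\int x\cdot y\,d\mu(x)=0$, this forces $\mu=\frac12(\delta_y+\delta_{-y})$. We show that this is incompatible with $F(\xi_j)\geq c$.

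Fix $\beta\in(0,\frac12)$ with $\sqrt{1-2\beta}<c$. Identify $\bS^2$ with $\C\cup\{\infty\}$ so that $y=0$ and $-y=\infty$, and let $D$ be the closed unit disc. For large $j$, let $D_j$ be a disc of least radius among the closed discs in $D$ of $\mu_j$-measure at least $\beta$. The radii and the centers of the $D_j$ tend to $0$. Let $\hat T_j$ be a complex affine map with $\hat T_j(D)=D_j$. After passing to a subsequence, $\hat\xi_j:=\hat T_j^*\xi_j$ converges to some $\hat\xi\in\X$.

Each bounded subset of $\C$ is mapped into $D$ by $\hat T_j$ for large $j$. Since $\mu_j(D)\to\frac12$, it follows that $\hat\mu(\C)\leq\frac12$, that is, $\hat\mu(\{\infty\})\geq\frac12$. Moreover, $\hat\mu$ has no atom of mass greater than $\beta$ in $\C$. Otherwise the image under $\hat T_j$ of the disc of radius $\frac12$ around that atom would contradict the minimality of $D_j$. By Lemmas~\ref{lemma-continuity} and~\ref{lemma-cusp}, $\int_De^{2\hat w_j}$ stays bounded while $\int e^{2\hat w_j}\to\infty$. Hence
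\begin{equation*}
\frac{\int_{D_j}e^{2w_j}}{\int e^{2w_j}}=\frac{\int_{D}e^{2\hat w_j}}{\int e^{2\hat w_j}}\longrightarrow0 .
\end{equation*}
Along a further subsequence, the same argument gives discs $D_j'$ shrinking to $-y$, with $\mu_j(D_j')\geq\beta$ and the same property. By~\eqref{eq-constraint}, the integral of $\sigma_j^2$ over the complement of $D_j\cup D_j'$ is at most $1-2\beta$. Applying the Cauchy--Schwarz inequality on $D_j\cup D_j'$ and on its complement, we obtain $F(\xi_j)\leq o(1)+\sqrt{1-2\beta}$, a contradiction.
\end{proof}

\subsection{Connectedness of the superlevel sets}
Let $\xi_*:=(0,1,\omega)$. This point represents the round sphere with extremal charge, and $F(\xi_*)=1$.

\begin{lemma}\label{lemma-localmax}
If $\xi\in\X_0$ is a local maximum of $F$ and $F(\xi)>0$, then $\xi=T^*\xi_*$ for some M\"obius transformation $T$.
\end{lemma}

\begin{proof}
\emph{Step 1: the first variation.} Add a constant to $w$ so that $\int\sigma e^w=\int e^{2w}$. By Lemma~\ref{lemma-continuity}, $e^w\in L^p$ for some $p>2$. Therefore the problem
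\begin{equation*}
\Delta h=2(\sigma e^w-e^{2w}),\qquad\min h=0,
\end{equation*}
has a solution $h\in W^{2,p_1}$, where $\frac1{p_1}=\frac12+\frac1p<1$. In particular, $h$ lies in $W^{1,p}$ and is H\"older continuous.

Let $\xi'=(v',\sigma',\mu')\in\X$ be arbitrary. For small $t\geq0$, the point $(1-t)\xi+t\xi'$ lies in $\X_0$, and its conformal factor is $w+t(w'-w)$ up to a constant. By~\eqref{eq-exp} and $e^w\in L^p$, we may differentiate under the integral sign at $t=0$. This gives
\begin{equation*}
0\geq2\Big(\int e^{2w}\Big)\frac{d}{dt}\Big|_{t=0}\log F=\int\big(2e^w(\sigma'-\sigma)+(w'-w)\Delta h\big)=\ell(\xi')-\ell(\xi),
\end{equation*}
where
\begin{equation*}
\ell(\xi'):=\int\big(2e^w\sigma'+\nabla h\cdot\nabla v'\big)\,d\omega-\int h\,d\mu' .
\end{equation*}
So $\xi$ maximizes the linear functional $\ell$ on $\X$.

Write $\mu=(|\nabla v|^2+\sigma^2)\,\omega+\varrho$ with $\varrho\geq0$, and put
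\begin{equation*}
\Phi(v',\sigma'):=\int\Big(2e^w\sigma'+\nabla h\cdot\nabla v'-h\big(|\nabla v'|^2+\sigma'^2\big)\Big).
\end{equation*}
Then $\ell(\xi)=\Phi(v,\sigma)-\int h\,d\varrho$. Any $(v',\sigma')$ in the ball $\int(|\nabla v'|^2+\sigma'^2)\leq1$ can be completed to a point $\xi'\in\X$ with $\ell(\xi')=\Phi(v',\sigma')$, by placing the missing mass at a zero of $h$. It follows that $\int h\,d\varrho=0$ and that $(v,\sigma)$ maximizes $\Phi$ on this ball. Let $h_0\geq0$ be the Lagrange multiplier. If $\varrho\neq0$, then $(v,\sigma)$ is an interior point of the ball and $h_0=0$. The function $u:=h+h_0\geq0$ thus satisfies
\begin{equation}\label{eq-EL}
\int u\,d\varrho=0,\qquad u\sigma=e^w,\qquad\int(\nabla u-2u\nabla v)\cdot\nabla\eta=0\quad\text{for all }\eta\in H^1 .
\end{equation}

\emph{Step 2: positivity of $u$.} Let $Y:=\nabla u-2u\nabla v$ and take $\eta=\log(u+\delta)-2v$ with $\delta>0$. Then $\nabla\eta=(Y-2\delta\nabla v)/(u+\delta)$, and~\eqref{eq-EL} and the Cauchy--Schwarz inequality give
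\begin{equation*}
\int\frac{|Y|^2}{u+\delta}\leq4\delta^2\int\frac{|\nabla v|^2}{u+\delta}\leq4\delta .
\end{equation*}
Since $u$ is bounded, $Y=0$. The function $ue^{-2v}\in W^{1,1}$ is therefore constant, and the constant is positive because $u\sigma=e^w$. By the Moser--Trudinger inequality, all powers of $1/u$ are integrable. As $u$ is H\"older continuous, it has no zeros. Hence $\varrho=0$ by~\eqref{eq-EL}.

\emph{Step 3: regularity and rigidity.} We now know that $v-\frac12\log u$ and $w-z+v$ are constant, and that
\begin{equation}\label{eq-system}
1-\Delta z=|\nabla v|^2+u^{-2}e^{2w},\qquad\Delta u=2e^{2w}(u^{-1}-1).
\end{equation}
The right-hand side of the first equation lies in $L^{p/2}$, and $p/2>1$. So $z$ and $w$ are H\"older continuous. Schauder estimates, applied to the second and the first equation in turn, show that $u,v,z,w$ are smooth.

Put $g:=e^{2w}g_*$ and $\phi:=\sqrt u$. By~\eqref{eq-dictionary}, the system~\eqref{eq-system} is that of Lemma~\ref{lemma-rigidity} with $c_1=c_2=1$. Thus $\phi$ is constant, and then $\phi\equiv1$ and $K(g)\equiv1$. Consequently $g=T^*g_*$ for a M\"obius transformation $T$, and $\xi=(0,e^w,e^{2w}\omega)=T^*\xi_*$.
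\end{proof}

\begin{thm}\label{thm-connected}
For $0<c<1$, the set $\cU_c:=\{\xi\in\X_0 : F(\xi)>c\}$ is connected. Any two strict points of $\cU_c$ are joined by a polygonal path of strict points in $\cU_c$.
\end{thm}

\begin{proof}
The set $\cU_c$ is open in $\X$, so it is a union of convex open sets and its components are open. Let $\cV$ be a component. Choose smooth points $\xi_j\in\cV$ with $F(\xi_j)\to\sup_{\cV}F$. The M\"obius orbit of each $\xi_j$ lies in $\cV$, so by Lemma~\ref{lemma-compact} we may assume that $\xi_j\to\xi\in\X_0$. Then $F(\xi)=\sup_{\cV}F>c$. Thus $\xi$ belongs to $\cU_c$ and to the closure of $\cV$, and hence to $\cV$. As $\cV$ is open, $\xi$ is a local maximum of $F$. By Lemma~\ref{lemma-localmax}, $\cV$ meets the orbit of $\xi_*$, and therefore contains $\xi_*$. So there is only one component.

Two points of $\cU_c$ are now linked by a finite chain of convex open subsets of $\cU_c$ in which consecutive sets intersect. Choosing a strict point in each intersection gives the polygonal path.
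\end{proof}

\subsection{The path}
We return to pairs on $\Sigma$ and normalize the area to be $4\pi$.

\begin{prop}\label{prop-path}
Let $(g_o,q_o)$ be a stable pair of area $4\pi$ and charge $Q$, with $|Q|<1$. Then there is a smooth path of pairs $(g(t),q(t))$, $t\geq0$, such that
\begin{enumerate}[(i)]
\item $(g(0),q(0))=(g_o,q_o)$,
\item for $t\geq\frac12$, $g(t)$ is a fixed round metric $g_*$ and $q(t)\equiv Q$,
\item $dA_{g(t)}=dA_{g_o}$ and the charge equals $Q$ for all $t$,
\item $\lambda(t):=\lambda(g(t),q(t))$ is positive for $t>0$, and $\lambda'(0)>0$ if $\lambda(0)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
We first construct a piecewise smooth path with constant area and charge.

Assume that $\lambda(g_o,q_o)>0$. We may suppose that $Q\geq0$, by changing the sign of $q$, and that $g_o$ is conformal to $g_*$, by uniformization. Let $(v,\sigma,\mu)$ be a strict point representing $(g_o,q_o)$, so that $F(v,\sigma,\mu)=Q$.

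Suppose $Q>0$. For small $\delta>0$, the points $\xi_0:=(v,(1+\delta)\sigma,\mu)$ and $\xi_1:=(0,(1+\delta)Q,\omega)$ are strict, and $F=(1+\delta)Q$ at both. Theorem~\ref{thm-connected} gives a polygonal path $\xi_t$ of strict points between them with $F(\xi_t)>Q$. Add a constant to $w_t$ so that $g(t):=e^{2w_t}g_*$ has area $4\pi$, and put
\begin{equation*}
q(t):=\frac{Q}{F(\xi_t)}\,\sigma_te^{-w_t}.
\end{equation*}
These pairs have charge $Q$ and join $(g_o,q_o)$ to $(g_*,Q)$. They are strictly stable by~\eqref{eq-dictionary}, since $0<Q/F(\xi_t)<1$. If $Q=0$, we instead scale $q_o$ linearly to zero and then follow the segment from $(v,0,\mu)$ to $(0,0,\omega)$, normalizing the area in the same way.

Now assume that $\lambda(g_o,q_o)=0$, and let $\phi>0$ be the $L^2$-normalized first eigenfunction. For smooth functions $\eta,\chi$ with mean zero with respect to $g_o$, the pairs
\begin{equation*}
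g(t)=(1+t\eta)g_o,\qquad q(t)=\frac{q_o+t\chi}{1+t\eta}
\end{equation*}
have area $4\pi$ and charge $Q$. Differentiating the Rayleigh quotient gives
\begin{equation*}
\lambda'(0)=\int_\Sigma\Big(\eta\,\big(q_o^2\phi^2-\tfrac12\Delta_{g_o}(\phi^2)\big)-2\chi\,q_o\phi^2\Big)\,dA_{g_o}.
\end{equation*}
If this vanished for all $\eta$ and $\chi$, then $q_o\phi^2$ and $q_o^2\phi^2-\frac12\Delta_{g_o}(\phi^2)$ would be constant. Lemma~\ref{lemma-rigidity}, with $c_1=q_o^2\phi^4$, would show that $q_o$ is constant and $K(g_o)=q_o^2$. This would give $|Q|=1$. So we can choose $\eta,\chi$ with $\lambda'(0)>0$. After a short time the pair is strictly stable, and we continue as in the first case.

Reparametrize the path, without changing it near $t=0$, so that it is constant near each corner and for $t\geq\frac12$. It is then smooth. Finally, we fix the area form as in~\cite[Lemma~1.2]{MS}. Since the total area is constant, there are gradient fields $Y_t$ with $\dv_{g(t)}Y_t=-\frac12\tr_{g(t)}g'(t)$, and they vanish for $t\geq\frac12$. Pulling back $g(t)$ and $q(t)$ by the flow of $Y_t$ gives (iii) and preserves the other properties.
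\end{proof}

\section{Collar extensions with a varying electric flux}\label{sec-collars}

In this section and the next, we fix a path as in Proposition~\ref{prop-path} and a number $m>\frac12(1+Q^2)$. We write $dA:=dA_{g_o}$. The function
\begin{equation*}
\bar m(r):=\frac r2+\frac{Q^2}{2r}
\end{equation*}
increases to infinity on $[1,\infty)$, because $|Q|<1$. We choose $\veps>0$ so that $r_1:=1+\veps$ satisfies $\bar m(r_1)<m$.

In~\cite{ACC}, the electric field is normal to the leaves of the collar. Since our $q(t)$ depends on $t$, a tangential component is needed. The charge is constant, so there is a unique function $f(t,\cdot)$ of mean zero with
\begin{equation*}
\Delta_{g(t)}f=\pr_tq .
\end{equation*}
It is smooth in all variables and vanishes for $t\geq\frac12$. From now on, $\nabla$, $\Delta$, $K$ and norms on $\Sigma$ refer to $g(t)$.

\begin{lemma}\label{lemma-collar}
For smooth positive functions $r(t)$ and $N(t,x)$, let
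\begin{equation}\label{eq-ansatz}
\gamma:=N^2dt^2+r^2g(t),\qquad E:=\frac{q\,\pr_t-\nabla f}{Nr^2}.
\end{equation}
Then $\dv_\gamma E=0$. The leaf $\{t\}\times\Sigma$ has mean curvature $2r'/(rN)$, and $\gamma(E,\nu)=q/r^2$ on it. With $\cL_t:=-\Delta+K-q^2/r^2$, we have
\begin{equation}\label{eq-scalar}
\frac{r^2}2\big(R(\gamma)-2|E|^2_\gamma\big)=\frac{\cL_tN}N+\frac1{N^2}\Big(2rr'\frac{\pr_tN}N-r'^2-2rr''-\frac{r^2}8|g'|^2-|\nabla f|^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
The volume form is $Nr^2\,dt\wedge dA$, so $Nr^2\dv_\gamma E=\pr_tq-\Delta f=0$. The unit normal is $\nu=N^{-1}\pr_t$, and $r^2|E|_\gamma^2=q^2/r^2+|\nabla f|^2/N^2$. Since $\tr_gg'=0$, the leaves satisfy $H=2r'/(rN)$ and $|\II|^2=\frac12H^2+|g'|^2/(4N^2)$. Inserting these into the second variation formula
\begin{equation*}
\frac12R(\gamma)=\frac1{r^2}\Big(K-\frac{\Delta N}N\Big)-\frac{\pr_tH}N-\frac12\big(H^2+|\II|^2\big)
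\end{equation*}
gives~\eqref{eq-scalar}.
\end{proof}

Let $k:=1$ if $\lambda(0)>0$, and $k:=2$ if $\lambda(0)=0$. We take
\begin{equation}\label{eq-rN}
r=1+\veps t^k,\qquad N=\frac U{\sqrt t},
\end{equation}
where $U$ is positive and smooth up to $t=0$. The factor $t^{-1/2}$ is taken from Chau and Martens~\cite{ChM}. In the coordinate $s=\sqrt t$,
\begin{equation}\label{eq-smooth}
\gamma=4U^2ds^2+r^2g(s^2),\qquad E=\frac{q\,\pr_s-2s\nabla f}{2Ur^2}.
\end{equation}
Both are smooth up to $s=0$. The boundary $\{s=0\}$ is totally geodesic, with induced metric $g_o$ and $\gamma(E,\nu)=q_o$. All other leaves have positive mean curvature.

With the choice~\eqref{eq-rN}, the right-hand side of~\eqref{eq-scalar} equals $\cP[U]/U$, where
\begin{gather}
\cP[U]:=a\,\frac{\pr_tU}{U^2}+\cL_tU-\frac bU,\label{eq-P}\\
a:=2trr',\qquad b:=rr'+t\Big(r'^2+2rr''+\frac{r^2}8|g'|^2+|\nabla f|^2\Big).\notag
\end{gather}
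Observe that $a=t^k\hat a$ and $b=t^{k-1}\hat b$, where $\hat a$ and $\hat b$ are smooth and positive for $t\geq0$.

Let $\phi(t,\cdot)>0$ be the $L^2$-normalized first eigenfunction of $L_{g(t),q(t)}$. It depends smoothly on $t$, since the eigenvalue is simple, and it is constant for $t\geq\frac12$. As in~\cite{MS}, a large multiple of $\phi$ gives a collar satisfying the energy condition.

\begin{lemma}\label{lemma-barriers}
Let $B:=\max_{[0,1]\times\Sigma}|\pr_t\log\phi|$. For all large $A$ and all small $\delta>0$,
\begin{equation*}
\cP[A\phi]>0>\cP[\delta e^{-Bt}\phi]\qquad\text{on }(0,1]\times\Sigma .
\end{equation*}
\end{lemma}

\begin{proof}
We have $\cL_t\phi=\big(\lambda(t)+q^2(1-r^{-2})\big)\phi$. By Proposition~\ref{prop-path}(iv), there are constants $c,C>0$ with $ct^{k-1}\leq\cL_t\phi\leq Ct^{k-1}$ on $[0,1]\times\Sigma$. Also, $e^{-Bt}\phi$ is non-increasing in $t$. After adjusting the constants, we obtain
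\begin{equation*}
\cP[A\phi]\geq\Big(cA-\frac CA\Big)t^{k-1},\qquad\cP[\delta e^{-Bt}\phi]\leq\Big(C\delta-\frac c\delta\Big)t^{k-1}.\qedhere
\end{equation*}
\end{proof}

\subsection{Attaching a Reissner--Nordstr\"om end}
For $t\geq\frac12$ we use $r$ as a coordinate. Then~\eqref{eq-ansatz} takes the form
\begin{equation}\label{eq-round}
\gamma=n^2dr^2+r^2g_*,\qquad E=\frac Q{nr^2}\,\pr_r,\qquad n^{-2}=1-\frac{2\mf}r+\frac{Q^2}{r^2},
\end{equation}
where $n=N/r'$ and the last equation defines the function $\mf(r,x)$. Conversely, any function $\mf<\bar m(r)$ defines such data. Formula~\eqref{eq-scalar}, with $t$ replaced by $r$, becomes
\begin{equation}\label{eq-scalar-round}
\frac{r^2}2\big(R(\gamma)-2|E|_\gamma^2\big)=2\pr_r\mf-\frac{\Delta n}n .
\end{equation}

\begin{prop}\label{prop-RN}
There is a smooth positive function $U$ on $[0,\infty)\times\Sigma$ such that the data~\eqref{eq-smooth} satisfy~\eqref{eq-DEC} and agree with the Reissner--Nordstr\"om data of mass $m$ and charge $Q$ for large $r$.
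\end{prop}

\begin{proof}
On $[0,1]\times\Sigma$, take $U=A\phi$ as in Lemma~\ref{lemma-barriers}. For $\frac12\leq t\leq1$, the function $\mf$ depends only on $r$, and $\mf'>0$ by~\eqref{eq-scalar-round}. Moreover, $\mf(r_1)<\bar m(r_1)<m$. Extend $\mf$ to a smooth non-decreasing function of $r$ in two stages. First let it level off at a value below $\bar m(r_1)$. Then, in the region where $\bar m(r)>m$, raise it to the constant value $m$. We have $\mf<\bar m$ throughout, so~\eqref{eq-round} defines smooth data. They satisfy~\eqref{eq-DEC} by~\eqref{eq-scalar-round}, and they agree with~\eqref{eq-RN} for large $r$.
\end{proof}

\section{Electro-vacuum extensions}\label{sec-vacuum}

The data~\eqref{eq-smooth} are electro-vacuum exactly when $\cP[U]=0$. Define $\tau$ by $d\tau=dt/a$, so that $\tau\to-\infty$ as $t\to0$. The equation then reads
\begin{equation}\label{eq-parabolic}
\pr_\tau U=U^2\Delta U-\Big(K-\frac{q^2}{r^2}\Big)U^3+bU .
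\end{equation}
For $t\leq1$, its coefficients have bounded derivatives of all orders in $(\tau,x)$.

We use the following standard facts about equations of this type; see~\cite{Lieberman}, and~\cite{Bartnik93} for this equation in the quasi-spherical case. Positive solutions obey the comparison principle. A solution that lies between two positive constants satisfies interior estimates of all orders, by the Krylov--Safonov and Schauder estimates. In particular, the solution with smooth positive initial values exists for as long as it is confined between positive barriers. What requires an argument is smoothness at the horizon, where $a$ vanishes.

\begin{lemma}\label{lemma-formal}
There is a smooth positive function $W$ on $[0,1]\times\Sigma$ such that $\cP[W]$ vanishes to infinite order at $t=0$.
\end{lemma}

\begin{proof}
By Borel's lemma, it suffices to find a formal solution $\sum_{i\geq0}W_it^i$ with $W_i\in C^\infty(\Sigma)$ and $W_0>0$. Write $\cL_t=\cL_0+t\dot\cL_0+O(t^2)$, and let $\hat a_0,\hat b_0,\phi_0$ denote values at $t=0$.

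Let $k=1$, so that $\cL_0$ is positive definite. The equation at order zero is $\cL_0W_0=\hat b_0/W_0$. It has a positive solution, since small and large multiples of $\phi_0$ are sub- and supersolutions. For $i\geq1$, the equation at order $t^i$ is
\begin{equation*}
\big(\cL_0+(i\hat a_0+\hat b_0)W_0^{-2}\big)W_i=G_i,
\end{equation*}
where $G_i$ is determined by $W_0,\dots,W_{i-1}$. The operator on the left is positive definite, so we can solve for $W_i$.

Let $k=2$. Now $\ker\cL_0$ is spanned by $\phi_0$, and $\int\phi_0\dot\cL_0\phi_0\,dA=\lambda'(0)>0$ because $r=1+O(t^2)$. At order zero we take $W_0=c_0\phi_0$. The equation at order $t$ is
\begin{equation*}
\cL_0W_1=\frac{\hat b_0}{W_0}-\dot\cL_0W_0 .
\end{equation*}
It is solvable if we choose $c_0>0$ with $c_0^2\lambda'(0)=\int\hat b_0\,dA$, and it determines $W_1$ up to a multiple of $\phi_0$. For $i\geq1$, the equation at order $t^{i+1}$ is
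\begin{equation*}
\cL_0W_{i+1}=G_i-\big(\dot\cL_0+(i\hat a_0+\hat b_0)W_0^{-2}\big)W_i,
\end{equation*}
where $G_i$ is again determined by $W_0,\dots,W_{i-1}$. Since
\begin{equation*}
\int\phi_0\big(\dot\cL_0+(i\hat a_0+\hat b_0)W_0^{-2}\big)\phi_0\,dA>0,
\end{equation*}
exactly one choice of the free multiple of $\phi_0$ in $W_i$ makes the right-hand side orthogonal to $\phi_0$. Then $W_{i+1}$ is determined up to a multiple of $\phi_0$, and the induction continues.
\end{proof}

\begin{lemma}\label{lemma-horizon}
The equation $\cP[U]=0$ has a smooth positive solution on $[0,1]\times\Sigma$.
\end{lemma}

\begin{proof}
Choose $A$ and $\delta$ in Lemma~\ref{lemma-barriers} so that $\delta e^{-Bt}\phi<W<A\phi$. Let $t_j\searrow0$, and let $U_j$ solve~\eqref{eq-parabolic} with $U_j=W$ at $t=t_j$. It stays between the two barriers, and so exists on $[t_j,1]$. A subsequence converges locally smoothly to a solution $U$ on $(0,1]\times\Sigma$. This solution lies between the same barriers, and each of its derivatives in $(\tau,x)$ is bounded.

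For a positive function $\theta(t)$, a direct computation gives
\begin{equation*}
\cP[\theta W]=\theta\,\cP[W]+\frac{a\theta'}{\theta^2W}+\frac{\theta-\theta^{-1}}W\Big(b-a\frac{\pr_tW}W\Big).
\end{equation*}
Take $\theta=1\pm t^i$ with $i\geq1$. For small $t>0$, the last two terms have the sign $\pm$, and the last one has absolute value at least $ct^{i+k-1}$. The first term vanishes to infinite order. Hence $(1+t^i)W$ is a supersolution and $(1-t^i)W$ is a subsolution on some interval $(0,T_i]$. By comparison, $|U_j-W|\leq t^iW$ on $[t_j,T_i]$. In the limit, $U-W=O(t^i)$ for every $i$.

All derivatives of $U-W$ in $(\tau,x)$ are bounded. Interpolation on the cylinders $[\tau-1,\tau]\times\Sigma$ therefore shows that each of them is also $O(t^i)$ for every $i$. Since $\pr_t=t^{-k}\hat a^{-1}\pr_\tau$, the same holds for all derivatives in $(t,x)$. Thus $U$ extends smoothly to $t=0$.
\end{proof}

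\begin{prop}\label{prop-vacuum}
There is a smooth positive function $U$ on $[0,\infty)\times\Sigma$ such that the data~\eqref{eq-smooth} are electro-vacuum and asymptotically flat, with ADM mass less than $m$.
\end{prop}

\begin{proof}
We continue the solution of Lemma~\ref{lemma-horizon} beyond $t=1$, that is, beyond $r=r_1$. In the notation of~\eqref{eq-round}, the equation is
\begin{equation}\label{eq-QS}
2r\,\pr_rn=n^2\Delta n+n-\Big(1-\frac{Q^2}{r^2}\Big)n^3 .
\end{equation}
Let $m_-$ and $m_+$ be the minimum and maximum of $\mf(r_1,\cdot)$. Then $m_\pm<\bar m(r_1)\leq\bar m(r)$ for $r\geq r_1$. So the functions
\begin{equation*}
n_\pm:=\Big(1-\frac{2m_\pm}r+\frac{Q^2}{r^2}\Big)^{-1/2}
\end{equation*}
are well defined on $[r_1,\infty)$, and they solve~\eqref{eq-QS} by~\eqref{eq-scalar-round}. By comparison, $n$ exists for all $r\geq r_1$ and $n_-\leq n\leq n_+$. In particular $n-1=O(r^{-1})$, and all derivatives of $n$ in $(\log r,x)$ are bounded. We can now read~\eqref{eq-QS} as a linear equation for $n-1$,
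\begin{equation*}
2r\,\pr_r(n-1)=n^2\Delta(n-1)-n(n+1)(n-1)+\frac{Q^2n^3}{r^2}.
\end{equation*}
Schauder estimates show that all derivatives of $n-1$ in $(\log r,x)$ are $O(r^{-1})$. Also, $R(\gamma)=2Q^2/r^4$ is integrable. The data are thus asymptotically flat. Since $\gamma$ differs from the Euclidean metric by $(n^2-1)\,dr^2$, the definition of the ADM mass gives
\begin{equation*}
m_{\ADM}=\lim_{r\to\infty}\frac1{8\pi}\int_\Sigma r\,(n^2-1)\,dA_{g_*}\leq m_+<\bar m(r_1)<m .\qedhere
\end{equation*}
\end{proof}

\section{The charged Bartnik mass of minimal data}\label{sec-main}

We can now characterize the pairs that occur on horizons and control the mass of their extensions.

\begin{thm}\label{thm-main}
Let $g_o$ be a metric of area $4\pi r_o^2$ on $\Sigma\cong\bS^2$, let $q_o$ be a smooth function on $\Sigma$, and put $Q_o:=\frac1{4\pi}\int_\Sigma q_o\,dA_{g_o}$. The data $(\Sigma,g_o,H_o\equiv0,Q_o)$ have an admissible extension with $\gamma(E,\nu)=q_o$ on the boundary if and only if
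\begin{equation}\label{eq-condition}
\lambda_1\big(-\Delta_{g_o}+K(g_o)-q_o^2\big)\geq0\qquad\text{and}\qquad|Q_o|<r_o .
\end{equation}
If~\eqref{eq-condition} holds, then for every
\begin{equation*}
m>\frac{r_o}2+\frac{Q_o^2}{2r_o}
\end{equation*}
there is such an extension of each of the following two kinds:
\begin{enumerate}[(i)]
\item one that agrees with the Reissner--Nordstr\"om data of mass $m$ and charge $Q_o$ outside a compact set,
\item one that is electro-vacuum and has ADM mass less than $m$.
\end{enumerate}
Both are diffeomorphic to $[0,\infty)\times\bS^2$ and have totally geodesic boundary. Their interiors are foliated by spheres of positive mean curvature, and they contain no closed minimal surface other than the boundary.
\end{thm}

\begin{proof}
Condition~\eqref{eq-condition} is necessary by Proposition~\ref{prop-necessary}. Assume that it holds. After replacing $(g_o,q_o,m)$ by $(r_o^{-2}g_o,\,r_oq_o,\,m/r_o)$, we may suppose that $r_o=1$. Take the path of Proposition~\ref{prop-path}. Propositions~\ref{prop-RN} and~\ref{prop-vacuum} give asymptotically flat data satisfying~\eqref{eq-DEC}, of the kinds (i) and (ii). By~\eqref{eq-smooth}, they have the required boundary values and foliation.

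The unit normal $\nu$ of the foliation satisfies $\dv_\gamma\nu=H\geq0$. If a surface $S$ encloses $\pr M$ and has outer unit normal $\nu_S$, the divergence theorem gives $|S|\geq\int_S\gamma(\nu,\nu_S)\geq|\pr M|$. So the boundary is outer-minimizing and the extensions are admissible. Finally, a closed minimal surface other than $\pr M$ would touch a leaf of positive mean curvature from the inside, at a point where $t$ is maximal. The maximum principle excludes this.
\end{proof}

\begin{coro}\label{coro-main}
Minimal charged Bartnik data $(\Sigma\cong\bS^2,g_o,H_o\equiv0,Q_o)$ have an admissible extension if and only if~\eqref{eq-sharp} holds. In this case
\begin{equation*}
\m_B^{CH}(\Sigma,g_o,H_o\equiv0,Q_o)=\sqrt{\frac{|\Sigma|_{g_o}}{16\pi}}+\sqrt{\frac\pi{|\Sigma|_{g_o}}}\,Q_o^2 ,
\end{equation*}
and this is also the infimum of the ADM masses of the electro-vacuum admissible extensions.
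\end{coro}

\begin{proof}
By Lemma~\ref{lemma-Qmax}, condition~\eqref{eq-sharp} holds exactly when some pair $(g_o,q_o)$ of charge $Q_o$ satisfies~\eqref{eq-condition}. Theorem~\ref{thm-main} gives the first claim, and its part (ii) bounds both infima from above by $\frac{r_o}2+\frac{Q_o^2}{2r_o}$. Theorem~\ref{thm-Penrose} gives the matching lower bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACC} A.~Alaee, A.~J.~Cabrera Pacheco, and C.~Cederbaum, \emph{Asymptotically flat extensions with charge}, arXiv:1903.09014.

\bibitem{Bartnik89} R.~Bartnik, \emph{New definition of quasilocal mass}, Phys. Rev. Lett. \textbf{62} (1989), 2346--2348.

\bibitem{Bartnik93} R.~Bartnik, \emph{Quasi-spherical metrics and prescribed scalar curvature}, J. Differential Geom. \textbf{37} (1993), 31--71.

\bibitem{BM} H.~Brezis and F.~Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations \textbf{16} (1991), 1223--1253.

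\bibitem{CCGP} A.~J.~Cabrera Pacheco, C.~Cederbaum, P.~Gehring, and A.~Pe\~nuela Diaz, \emph{Constructing electrically charged Riemannian manifolds with minimal boundary, prescribed asymptotics, and controlled mass}, arXiv:2106.14703.

\bibitem{ChM} A.~Chau and A.~Martens, \emph{Exterior Schwarzschild initial data for degenerate apparent horizons}, arXiv:2004.09060.

\bibitem{CMc} P.-N.~Chen and S.~McCormick, \emph{Quasi-local Penrose inequalities with electric charge}, arXiv:2002.04557.

\bibitem{DK} M.~M.~Disconzi and M.~A.~Khuri, \emph{On the Penrose inequality for charged black holes}, Classical Quantum Gravity \textbf{29} (2012), 245019.

\bibitem{Gibbons} G.~W.~Gibbons, \emph{Some comments on gravitational entropy and the inverse mean curvature flow}, Classical Quantum Gravity \textbf{16} (1999), 1677--1687.

\bibitem{Hersch} J.~Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{270} (1970), A1645--A1648.

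\bibitem{HI} G.~Huisken and T.~Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. \textbf{59} (2001), 353--437.

\bibitem{Jang} P.~S.~Jang, \emph{Note on cosmic censorship}, Phys. Rev. D \textbf{20} (1979), 834--838.

\bibitem{KWY} M.~Khuri, G.~Weinstein, and S.~Yamada, \emph{Proof of the Riemannian Penrose inequality with charge for multiple black holes}, J. Differential Geom. \textbf{106} (2017), 451--498.

\bibitem{LM} C.~Li and C.~Mantoulidis, \emph{Metrics with $\lambda_1(-\Delta+kR)\geq0$ and flexibility in the Riemannian Penrose inequality}, arXiv:2106.15709.

\bibitem{Lieberman} G.~M.~Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem{MS} C.~Mantoulidis and R.~Schoen, \emph{On the Bartnik mass of apparent horizons}, Classical Quantum Gravity \textbf{32} (2015), 205002.

\bibitem{Mendes} A.~Mendes, \emph{Area-charge inequality and local rigidity in charged initial data sets}, arXiv:2505.20060.

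\bibitem{Moser} J.~Moser, \emph{A sharp form of an inequality by N.~Trudinger}, Indiana Univ. Math. J. \textbf{20} (1971), 1077--1092.

\bibitem{Smith} B.~Smith, \emph{Black hole initial data with a horizon of prescribed geometry}, arXiv:0710.1005.

\end{thebibliography}

\end{document}
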